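\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\ZG}{\mathbf{ZG}}
\newcommand{\FL}{\mathbf{FL}}
\newcommand{\LFL}{\mathbf{LFL}}
\newcommand{\QLFL}{\mathbf{QLFL}}
\newcommand{\QLZG}{\mathbf{QLZG}}
\newcommand{\QSG}{\mathbf{QSG}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\vect}{\operatorname{vec}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\pop}{\operatorname{pop}}

\title{Dynamic Membership in Constant Time: The Variety \textbf{FL}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
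We determine which regular languages can be maintained under letter
substitutions at constant amortized cost in the cell-probe model. They are the
languages whose stable semigroup has all its local monoids in $\FL$, a variety
defined by two equations that strictly contains $\ZG$. The characterization is
decidable and unconditional: every other regular language requires
$\Omega(\sqrt{\log\log n/\log\log\log n})$ probes per operation. On the RAM,
the same equations characterize the languages whose dynamic membership problem
reduces to priority queues. Our algorithm cuts a path in the category of
idempotents into short cycles, and evaluates it from cycle counts and from the
first and last few cycles of each kind.
\end{abstract}

\section{Introduction}

This paper is about the cost of keeping track of a regular property of a word
that is being edited. In the \emph{dynamic membership problem} for a fixed
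regular language~$L$, we preprocess a word of length~$n$. We must then support
the substitution of a letter at a given position, and report on request
whether the current word is in~$L$.

Frandsen, Miltersen and Skyum~\cite{FMS} introduced the analogous problem for
finite monoids, and showed that its complexity depends on their algebraic
structure. Amarilli, Jachiet and Paperman~\cite{AJP} then identified two
classes of languages $\QLZG\subseteq\QSG$. On the RAM, the problem is in
$O(1)$ for the first class, in $O(\log\log n)$ for the second, and in
$\Theta(\log n/\log\log n)$ for all remaining regular languages. The
constant-time algorithm rests on the theorem of Amarilli and
Paperman~\cite{AP} that $\ZG$, the variety of monoids with central group
elements, is local. Their motivation for that theorem was that $\ZG$ appeared
to mark the limit of constant time.

\paragraph*{The constant-time boundary.}
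The evidence for this limit is conditional. The languages of
$\QSG\setminus\QLZG$ are at least as hard as \emph{prefix-$U_1$}, the problem
of maintaining a set of integers and comparing its minimum with a given value.
It is conjectured in~\cite{AJP} that prefix-$U_1$ has no constant-time RAM
solution, and this remains a hypothesis in recent work~\cite{ADS}. A proof
would exclude deterministic linear-time integer sorting, by Thorup's reduction
from priority queues to sorting~\cite{Thorup}. As is also pointed out
in~\cite{AJP}, sorting has linear cost in the cell-probe model, the usual
setting for lower bounds on data structures.

This leaves two questions. Which languages outside $\QLZG$ are hard only to
the extent that sorting is hard? And which ones provably need more than
constant time? The class $\QSG\setminus\QLZG$ was known to contain examples of
both kinds~\cite{AJP}. We are not aware of an earlier characterization of
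either kind, or of a proof that there is no third kind.

\paragraph*{Contributions.}
We answer both questions. Let $\FL$, for \emph{first and last}, be the variety
of monoids defined by
\begin{align}
  x^{\omega+1}\,y\,x^\omega &= x^\omega\,y\,x^{\omega+1}, \label{eq:swap}\\
  x^\omega\,y\,x^\omega\,z\,x^\omega &= x^\omega\,y\,z\,x^\omega. \label{eq:erase}
\end{align}
Let $\QLFL$ be the class of regular languages whose stable semigroup has all
its local monoids in~$\FL$. Our main result is the following trichotomy.

\begin{thm}\label{thm:main}
Let $L$ be a regular language. The amortized cell-probe complexity of dynamic
membership for~$L$ is:
\begin{enumerate}
\item $O(1)$, if $L\in\QLFL$;
\item $\Omega(\sqrt{\log\log n/\log\log\log n})$ and $O(\log\log n)$, if
  $L\in\QSG\setminus\QLFL$;
\item $\Theta(\log n/\log\log n)$, if $L\notin\QSG$.
\end{enumerate}
The upper bounds are deterministic, the lower bounds allow Las Vegas
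randomization, and one can decide which case applies.
\end{thm}

The new parts are the first case and the lower bound in the second. The other
bounds come from~\cite{AJP}. We also obtain an exact statement in the
worst-case RAM setting of that paper.

\begin{cor}\label{cor:ram}
Dynamic membership for a regular language~$L$ has a constant-time reduction to
priority queues if and only if $L\in\QLFL$. Moreover, on the RAM:
\begin{itemize}
\item no language outside $\QLFL$ can be maintained in constant time;
\item every language of $\QLFL$ can be maintained in expected time
  $O(\sqrt{\log\log n})$, and in worst-case constant time if integers can be
  sorted in deterministic linear time.
\end{itemize}
\end{cor}

Thus, excluding constant time for any further regular language would prove a
superlinear lower bound on integer sorting. We do not settle the prefix-$U_1$
conjecture itself.

For an example, take $\Sigma=\{a,b,c\}$. The language
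$\Sigma^*a\Sigma^*b\Sigma^*$ is in $\QLFL\setminus\QLZG$: it suffices to
compare the first~$a$ with the last~$b$. The language
$\Sigma^*a\Sigma^*b\Sigma^*a\Sigma^*$ is in $\QSG\setminus\QLFL$, as it
violates Equation~\eqref{eq:erase} for $x=b$ and $y=z=a$.

The main difficulty in the algorithm is that the equations only hold in the
local monoids. As in~\cite{AP}, we work with paths in the category of
idempotents~\cite{Straubing}, but we do not go through a locality theorem.
Instead, the data structure maintains a partition of the path into short
cycles, and we show that the local equations suffice once this partition is
known. For the lower bound, a failure of Equation~\eqref{eq:erase} lets us
test whether an interval meets a dynamic set. We include a self-contained
proof of the bound that we need for this problem.

\paragraph*{Paper structure.}
Section~\ref{sec:prelim} fixes the definitions and the models.
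Section~\ref{sec:skeleton} proves the algebraic result behind the algorithm,
and Section~\ref{sec:algo} gives the algorithm. Section~\ref{sec:lower}
contains the lower bound for range emptiness. We assemble these results in
Section~\ref{sec:proof}, and list the remaining questions in
Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Semigroups and languages.}
A \emph{factor} of a word is contiguous, while a \emph{subword} need not be.
For a finite semigroup~$S$, we fix an integer $\omega>0$ such that $x^\omega$
is idempotent for all $x\in S$. The \emph{local monoids} of~$S$ are the
monoids $eSe$ with $e$ idempotent. We write $S\in\LFL$ if they are all
in~$\FL$.

Let $\eta$ be the syntactic morphism of a regular language
$L\subseteq\Sigma^*$. There is an $s>0$ with
$\eta(\Sigma^s)=\eta(\Sigma^{2s})$, and this set is the \emph{stable
semigroup} of~$L$. It is computable from~$L$. We have $L\in\QSG$ if it
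satisfies Equation~\eqref{eq:swap}, and $L\in\QLFL$ if it is in $\LFL$. We
have $L\in\QLZG$ if its local monoids satisfy the equation
$x^{\omega+1}y=yx^{\omega+1}$ of~$\ZG$.

The equation of $\ZG$ implies both equations of $\FL$. Further,
Equation~\eqref{eq:swap} holds in a semigroup as soon as it holds in the local
monoids, since $x^{\omega+1}$ and $x^\omega yx^\omega$ lie in the local monoid
of~$x^\omega$. Hence $\QLZG\subseteq\QLFL\subseteq\QSG$.

\paragraph*{Models.}
In the \emph{cell-probe model}, the memory consists of cells of
$w=\Theta(\log n)$ bits with $w$-bit addresses. An operation pays for each
cell that it \emph{probes}, i.e., reads or writes. Computation is free, and
only the memory persists between operations. A structure has \emph{amortized
complexity}~$t$ if, on words of length at most~$n$, every sequence of
$m\geq n$ operations costs at most~$mt$. A \emph{Las Vegas} structure is a
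distribution over correct deterministic structures, and its cost is measured
in expectation. The \emph{RAM} has the same word size and also pays for
computation, so cell-probe lower bounds apply to it. Logarithms are in base~2.

\paragraph*{Dynamic problems.}
The \emph{dynamic word problem} for a finite semigroup~$S$ asks for the
product of a word over~$S$ under substitutions. A \emph{priority queue}
maintains a set of integers bounded by a polynomial in~$n$, under insertions,
deletions and minimum queries. A \emph{constant-time reduction to priority
queues} is a deterministic RAM structure with linear preprocessing and
worst-case constant time per operation, which may use a constant number of
priority queues at unit cost per call.

We use the following known bounds.

\begin{thm}[\cite{AJP,FMS}]\label{thm:known}
On the RAM, dynamic membership is in $O(\log n/\log\log n)$ for every regular
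language, and in $O(\log\log n)$ for the languages of $\QSG$. For every other
regular language, there is a $d\geq2$ such that maintaining prefix sums
modulo~$d$ reduces to dynamic membership, with constant overhead.
\end{thm}

Prefix sums modulo~$d$ require $\Omega(\log n/\log\log n)$ probes per
operation, even with amortization and Las Vegas
randomization~\cite{FS,PD}.

\section{The Skeleton Theorem}\label{sec:skeleton}

In this section we fix $S\in\LFL$ and set $k=|S|+1$. We show that a small
amount of information determines the value of a path, provided that the path
comes with a suitable partition into cycles.

Let $\Gamma$ be a finite directed multigraph whose vertices are the
idempotents of~$S$, and where each edge~$x$ from $e$ to~$e'$ has a
\emph{value} $[x]\in eSe'$. In other words, every edge is labeled by an arrow
of the category of idempotents. The value $[\pi]$ of a path~$\pi$ is the
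product of the values of its edges, and the empty path at~$e$ has value~$e$.
Paths may repeat vertices and edges. Two paths are \emph{coterminal} if they
have the same endpoints, and a \emph{loop} is a closed path. We write
$\vect(\pi)$ for the vector that counts the occurrences of each edge in~$\pi$
modulo~$\omega$.

We also fix a family of nonempty loops, called the \emph{cycles}, such that no
edge occurs twice in a cycle or in two different cycles. An edge that lies on
no cycle is \emph{plain}.

\begin{defi}[Tidy path, skeleton]
A path is \emph{tidy} if, for every cycle~$\lambda$, erasing the edges that
are not on~$\lambda$ leaves a power of~$\lambda$, possibly empty. Its
\emph{skeleton} is the subword formed by all occurrences of plain edges, and
by the first~$k$ and last~$k$ occurrences of every other edge.
\end{defi}

\begin{thm}[Skeleton theorem]\label{thm:skeleton}
If $u$ and $v$ are coterminal tidy paths with the same skeleton and with
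$\vect(u)=\vect(v)$, then $[u]=[v]$.
\end{thm}

When $S$ is a monoid, we can take one cycle of length one at the identity for
each element. The theorem then says that a product is determined by the first
and last few occurrences of each element and by modular counts, whence the
name~$\FL$. Recording first occurrences is a classical device: it describes
the variety $\mathbf{MK}$, whose joins were studied by Azevedo and
Zeitoun~\cite{AZ}. What we need is the case of several vertices.

We first prove two lemmas on loops, and then prove the theorem.

\subsection{Two lemmas on loops}

The first lemma says that a loop can be evaluated commutatively when it is
surrounded by an idempotent loop that uses all its edges.

\begin{lem}\label{lem:char}
Let $\varphi$ be a loop at~$o$, and let $f=[\varphi^\omega]$. For loops
$\gamma$ at~$o$ that only use edges of~$\varphi$, the element $f[\gamma]f$
depends only on $\vect(\gamma)$.
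\end{lem}

\begin{proof}
For each vertex~$q$ of~$\varphi$, write $\varphi^\omega=\delta\delta'$ with
$\delta$ ending at~$q$, and set $r_q=f[\delta]$ and $s_q=[\delta']f$. For
$q=o$ take $\delta$ empty, so that $r_o=s_o=f$. We have $r_qs_q=f$. Hence
$f_q=s_qr_q$ is an idempotent of $qSq$, with $r_qf_q=r_q$ and $f_qs_q=s_q$.

Let $a\in oSq$ and $b\in qSo$. Equation~\eqref{eq:erase} in $qSq$ gives
\[
 fabf = r_q\,f_q(s_qa)(br_q)f_q\,s_q
      = r_q\,f_q(s_qa)f_q(br_q)f_q\,s_q = fa\,s_qr_q\,bf.
\]
For an edge $x$ of~$\varphi$ from $p$ to~$q$, set $\chi(x)=r_p[x]s_q\in fSf$.
Applying the equality above at every inner vertex of
$\gamma=x_1\cdots x_m$, we get
\[
  f[\gamma]f=\chi(x_1)\cdots\chi(x_m).
\]
For $\gamma=\varphi^\omega$, this product is the identity of the finite monoid
$fSf$. So all the $\chi(x)$ are in its group of units. This group has exponent
dividing~$\omega$, and it is commutative by Equation~\eqref{eq:swap}. The
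lemma follows.
\end{proof}

The second lemma plays the role of the loop insertion lemma of~\cite{AP}.
Since our idempotents are not central, it needs a hypothesis on both sides of
the insertion point.

\begin{lem}\label{lem:insert}
Let $\lambda$ be a cycle, and let $\pi_1\pi_2$ be a path such that $\lambda^k$
is a subword of both $\pi_1$ and~$\pi_2$. If $\lambda'$ is a cyclic shift
of~$\lambda$ that starts at the last vertex~$q$ of~$\pi_1$, then
$[\pi_1\pi_2]=[\pi_1(\lambda')^\omega\pi_2]$.
\end{lem}

\begin{proof}
Let $g=[(\lambda')^\omega]$. Consider the $k$ prefixes of~$\pi_1$ that end
with the last edges of the successive copies of~$\lambda$. Two of them have
the same value. The factor $\varphi$ between their ends is a loop that uses
all edges of~$\lambda$, and $f=[\varphi^\omega]$ satisfies $[\pi_1]\in SfS$.
Write $\varphi^\omega=\delta\delta'$ with $\delta$ ending at~$q$. The loop
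$\delta(\lambda')^\omega\delta'$ has vector zero, so Lemma~\ref{lem:char}
gives $f=f[\delta]g[\delta']f$. Thus $[\pi_1]\in SgS$, and likewise
$[\pi_2]\in SgS$.

As $g\in qSq$, we can write $[\pi_1]=agy$ and $[\pi_2]=zgb$ with $y,z\in qSq$.
Equation~\eqref{eq:erase} now gives $agyzgb=agygzgb$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:skeleton}}

Let $a_1\cdots a_N$ be the common skeleton, and write
\[
 u=u_0a_1u_1\cdots a_Nu_N,\qquad v=v_0a_1v_1\cdots a_Nv_N .
\]
The paths $u_i$ and $v_i$ are coterminal, and we call $o_i$ their first
vertex. A \emph{completion} is a path $w_0a_1w_1\cdots a_Nw_N$ where each
$w_i$ is coterminal with~$u_i$.

Say that a cycle $\lambda$ is \emph{active at~$i$} if $\lambda^k$ is a subword
of both $a_1\cdots a_i$ and $a_{i+1}\cdots a_N$. The indices at which a cycle
is active form an interval. Let $K_i$ be the connected component of~$o_i$ in
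the union of the cycles active at~$i$; it is reduced to $o_i$ if no such cycle
visits~$o_i$. As a connected union of loops, $K_i$ is strongly connected.

By tidiness, an edge occurrence outside the skeleton belongs to a copy of its
cycle that comes after the first $k$ copies and before the last $k$ copies.
Those $2k$ copies are in the skeleton. Hence $u_i$ and $v_i$ are paths
of~$K_i$.

We first show that, inside one gap of the skeleton, a loop only matters
through its vector.

\begin{clm}\label{clm:exchange}
In a completion, let $\gamma$ be a factor of~$w_i$ that is a loop of~$K_i$,
possibly empty. Replacing $\gamma$ by a coterminal loop of~$K_i$ with the same
vector preserves the value.
\end{clm}

\begin{proof}
Let $q$ be the first vertex of~$\gamma$. Start from the empty loop at~$q$, and
repeatedly insert the $\omega$-th power of a cyclic shift of a cycle of~$K_i$,
at a vertex already visited. As $K_i$ is connected, we can obtain in this way
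a loop $\varphi$ that uses all its edges. By Lemma~\ref{lem:insert}, inserting
$\varphi$ at any visit of~$w_i$ to~$q$ preserves the value of any completion.
We may thus surround $\gamma$ with two copies of~$\varphi^\omega$, replace it
using Lemma~\ref{lem:char}, and remove the two copies.
\end{proof}

A \emph{circulation} on a subgraph~$K$ is a vector over $\ZZ/\omega\ZZ$,
supported on~$K$, whose inflow and outflow agree at every vertex. If $K$ is
strongly connected, then every circulation is the vector of a loop that uses
all edges of~$K$. Indeed, lift it to a positive integer vector on~$K$. The
imbalances are multiples of~$\omega$ and sum to zero, so we can cancel them by
adding paths with multiplicity~$\omega$. We then take an Eulerian circuit,
which may start at any vertex of~$K$.

Given circulations $z_i$ on~$K_i$, define $\val(z_0,\ldots,z_N)$ as the value
of the completion with $w_i=\gamma_iv_i$, where $\gamma_i$ is a loop of~$K_i$
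at~$o_i$ with vector~$z_i$. By Claim~\ref{clm:exchange}, the choice of these
loops is irrelevant. Clearly $[v]=\val(0,\ldots,0)$.

To express $[u]$ in this form, take a path $\rho_i$ of~$K_i$ from the last
vertex of~$u_i$ to~$o_i$. Claim~\ref{clm:exchange} lets us replace $u_i$ by
\[
 u_i(\rho_iv_i)^\omega=\bigl(u_i(\rho_iv_i)^{\omega-1}\rho_i\bigr)\,v_i .
\]
Hence $[u]=\val(z_0,\ldots,z_N)$ for $z_i=\vect(u_i)-\vect(v_i)$. By
hypothesis, $\sum_iz_i=0$. It remains to move these circulations between the
gaps until they cancel.

\begin{clm}\label{clm:transfer}
Let $i<j$, let $K$ be a connected union of cycles contained in both $K_i$
and~$K_j$, and let $z$ be a circulation on~$K$. Replacing $z_i$ by $z_i-z$ and
$z_j$ by $z_j+z$ does not change $\val$.
\end{clm}

\begin{proof}
Take a loop $\gamma$ of~$K$ with vector~$z$, at some vertex~$q$. Represent
$z_i-z$ and $z_j$ by loops that visit~$q$. Inserting $\gamma^{\omega+1}$ in
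the first and $\gamma^\omega$ in the second gives the old value of $\val$.
Inserting them the other way round gives the new one. The part of the path
between the two insertions is a loop at~$q$, so the values are equal by
Equation~\eqref{eq:swap}.
\end{proof}

Let $i$ be the least index with $z_i\neq0$. Let $K'$ be the union of the
cycles of~$K_i$ that also lie in some $K_j$ with $j>i$. As the circulations
sum to zero, $z_i$ is supported on~$K'$.

Consider a connected component $K$ of~$K'$, and let $j>i$ be the least index
such that $K_j$ contains a cycle of~$K$. Every cycle of~$K$ is active at~$i$
and at some index $j'\geq j$, so it is active at~$j$. Since $K$ is connected,
it is contained in~$K_j$. The restriction of~$z_i$ to~$K$ is a circulation,
and Claim~\ref{clm:transfer} moves it to index~$j$.

Doing this for every component makes $z_i$ zero. It preserves the earlier
zeros, the sum of the circulations, and the value. By repeating the process we
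reach $(0,\ldots,0)$. So $[u]=[v]$, which proves
Theorem~\ref{thm:skeleton}.

\section{Reducing to Priority Queues}\label{sec:algo}

We now turn the skeleton theorem into an algorithm.

\begin{thm}\label{thm:reduction}
For every $S\in\LFL$, the dynamic word problem for~$S$ has a constant-time
reduction to priority queues.
\end{thm}

We represent the word as a path and partition this path into cycles. The
partition depends only on the vertices of the path, and changing one vertex
takes time $O(\log n)$. We therefore choose the path so that its vertices
change only once every $\log n$ updates, although its labels may change at
every update. We present these two steps in turn, assuming that $n$ is large
enough, and then implement the priority queues in the cell-probe model.

\subsection{Choosing the idempotents}

Cut the word into \emph{windows} of $k=|S|+1$ letters. Two nonempty prefixes
of a window have the same product. So the window has a nonempty prefix whose
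product~$p$ satisfies $pe=p$ for some idempotent~$e$. We fix such a choice as
a function of the contents of the window. We call $e$ its \emph{color}, and
the end of the prefix its \emph{anchor}.

Group the windows into \emph{blocks} of $\Lambda=\lceil\log n\rceil^3$ windows,
adding the leftover windows and letters to the last block. Let $N$ be the
number of blocks. For each block and color, we keep a doubly linked list of
the windows of that color, with its length.

We also support substitutions and products of factors inside each block in
constant time, by the standard method of~\cite{FMS,AJP}. The block is stored
in a tree of degree $\Theta(\log n)$, hence of constant depth. Each node packs
the products of its children in one word, and is handled using precomputed
tables of size~$o(n)$.

Each block $j$ has a \emph{current color}~$e_j$, and we will ensure that it
always has a window of this color. Cut the word in each block at the anchor of
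the first window in the list of~$e_j$. Let $p_0,\ldots,p_N$ be the products of
the pieces. We have $p_{j-1}e_j=p_{j-1}$, so the product of the word is
\begin{equation}\label{eq:path}
  p_0\,(e_1p_1e_2)(e_2p_2e_3)\cdots(e_{N-1}p_{N-1}e_N)\,p_N .
\end{equation}
Let $\pi$ be the path with vertices $e_1,\ldots,e_N$ whose edges are labeled
by the arrows $(e_j,e_jp_je_{j+1},e_{j+1})$. A substitution affects one block,
so it changes at most two of the~$p_j$, and we recompute them in constant
time.

We refresh the current colors in \emph{phases} of $\tau=\lceil\log n\rceil$
updates. Initially, each block takes its most frequent color. The \emph{debt}
of a block is the number of updates that it has received since it was last
selected, or since the start. At the beginning of a phase, we select a block
of maximal debt, reset its debt, and note its most frequent color. This
becomes its current color at the end of the phase. As debts only increase by
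one or return to zero, a linked list of the blocks grouped by debt gives the
maximum in constant time.

Dietz and Sleator~\cite{DS} showed that, if $N$ counters start at zero and a
largest one is reset after every $\tau$ increments, then all counters remain
in $O(\tau\log N)$. A color has at least $\Lambda/|S|$ windows in its block
when it is chosen, and therefore loses only $O(\log^2n)$ of them before it is
replaced. So the current color is always present.

\subsection{Choosing the cycles}

Number the idempotents $1,\ldots,d$. We remove loops from~$\pi$ one idempotent
at a time, as in the construction of McNaughton and Yamada~\cite{MY}. Let
$\pi_0=\pi$. For $q=1,\ldots,d$, a \emph{$q$-piece} is a nonempty factor
of~$\pi_{q-1}$ that goes from $q$ to~$q$ and whose inner vertices are all
smaller than~$q$. The $q$-pieces are disjoint, since each one joins two
consecutive visits to~$q$. Removing all of them gives a path~$\pi_q$.

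\begin{clm}\label{clm:pieces}
All pieces, and the final path~$\pi_d$, have at most $2^d$ edges. Changing one
vertex of~$\pi$ creates or destroys $O(1)$ pieces, and these can be found in
time $O(\log n)$.
\end{clm}

\begin{proof}
We show by induction that a factor of~$\pi_q$ whose vertices are all at
most~$q$ has fewer than $2^q$ vertex occurrences. This is vacuous for $q=0$.
For $q>0$, the removals only happen at visits to~$q$. So such a factor visits
$q$ at most once, as it would otherwise contain a $q$-piece. The parts
strictly before and after this visit are factors of~$\pi_{q-1}$, which gives
at most $2(2^{q-1}-1)+1$ vertex occurrences. The bounds on lengths follow.

Store each $\pi_q$ in a balanced search tree, indexed by positions in~$\pi$.
Changing a vertex modifies at most two edges of~$\pi_0$. Whether a factor is a
piece depends only on its own vertices, and pieces have bounded length. Hence,
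if $O(1)$ edges of $\pi_{q-1}$ are inserted, deleted or modified, then only
$O(1)$ $q$-pieces appear or disappear, all within bounded distance of these
changes in~$\pi_{q-1}$. We find them with $O(1)$ tree operations, and $\pi_q$
in turn changes by $O(1)$ edges. We conclude by induction, as $d$ is a
constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
We define a graph $\Gamma$ that depends only on~$S$. It has one plain edge for
each arrow of the category of idempotents. For each nonempty loop of at most
$2^d$ arrows, it also has a cycle of fresh edges that copies this loop.

We read $\pi$ as a path of~$\Gamma$. Each piece uses the cycle that copies its
sequence of arrows, and the edges of~$\pi_d$ are plain. Pieces that use the
same cycle are $q$-pieces for the same~$q$, so they do not interleave. The
path is thus tidy, and it has at most $2^d$ occurrences of plain edges.

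We store the positions of~$\pi_d$ and, for every other position, the piece
that contains it. For each edge of~$\Gamma$, we keep its number of occurrences
modulo~$\omega$, and its set of positions in two priority queues, one for each
direction. When a label changes, at most one piece switches to another cycle,
which takes $O(1)$ operations.

The change of vertex due at the end of a phase is known at its beginning. Its
effect on the positions of the pieces does not depend on the labels. So we
spread the computation of Claim~\ref{clm:pieces} over the $\tau$ updates of
the phase; the search trees are used for nothing else. At the end of the
phase, we switch the color, recompute the two affected products, and install
the $O(1)$ new pieces in place of the old ones.

To answer a query, we extract and reinsert the first $k$ and last $k$
positions of each edge. This gives the skeleton, which has bounded length. By
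Theorem~\ref{thm:skeleton}, the value $[\pi]$ can be read in a fixed finite
table indexed by the endpoints, the skeleton and the vector. We conclude
with~\eqref{eq:path}. The preprocessing is linear, and makes only
$O(n/\log^3n)$ insertions in the queues.
\end{proof}

\subsection{Priority queues in the cell-probe model}

The next lemma is essentially Thorup's reduction~\cite{Thorup} with free
sorting. We give a short amortized version for completeness. It uses
\emph{fusion nodes}~\cite{PT}, which maintain $O(w)$ keys with constant-time
insertion, deletion, successor search and selection by rank.

\begin{lem}\label{lem:pq}
In the cell-probe model, there is a deterministic priority queue on which any
$m$ operations, starting from the empty set, cost $O(m)$ probes.
\end{lem}

\begin{proof}
We delete lazily. Two bit arrays record which keys are in the set and which
are physically stored, and a deleted key is discarded when it becomes the
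smallest stored key. It thus suffices to support the insertion of a new key
and the extraction of the minimum.

Choose $b=\Theta(\log n)$ such that $2^b$ exceeds the size of the universe.
Some keys are \emph{settled}. They are stored in a sorted linked list of
fusion nodes, each with at most $2b$ keys and, except for the first, at
least~$b$. The other keys wait in buffers $B_0,\ldots,B_b$, where $B_0$ is a
fusion node and the others are unsorted lists. There are thresholds
$\theta_0,\ldots,\theta_b$, initially infinite. A new key $x$ goes to $B_i$
for the least $i$ with $x\leq\theta_i$. We find $i$ using a fusion node on the
prefix maxima of the thresholds.

When the number of operations so far is a multiple of~$b$, let $j\leq b$ be
maximal such that it is a multiple of~$2^jb$. We settle the keys of
$B_0,\ldots,B_{\min(j+1,b)}$, in this order. Then, for each $i\leq j$, we
reset $\theta_i$ to the settled key of rank~$2^ib$, or to infinity if there is
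none. In particular, $\theta_b$ stays infinite. Last, we rebuild the fusion
node of the thresholds, at cost $O(b)$.

A key of $B_i$ with $i>0$ was inserted after the last reset of $\theta_{i-1}$,
and exceeds it. At that reset there were $2^{i-1}b$ settled keys not exceeding
$\theta_{i-1}$, and fewer than $2^{i-1}b$ extractions have happened since. So
the minimum is in $B_0$ or in the first node of the list.

To settle $B_i$, we read it, sort it for free, and insert its keys while
walking along the list. Splitting the nodes that overflow costs $O(1)$
amortized per key. All keys of $B_i$ are at most~$\theta_i$. Since the last
reset of~$\theta_i$, only keys of $B_0,\ldots,B_i$ have been settled, and
these buffers were empty at that reset. Hence at most $2^{i+1}b$ settled keys
are at most~$\theta_i$, and the walk visits $O(2^i)$ nodes. Resetting
$\theta_i$ also visits $O(2^i)$ nodes. These costs are paid once every
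$\Omega(2^ib)$ operations, so their sum over the $b+1$ levels is $O(1)$ per
operation. Finally, each inserted key is settled at most once.
\end{proof}

\section{A Lower Bound for Range Emptiness}\label{sec:lower}

In \emph{dynamic range emptiness}, we maintain a set of $\ell$-bit keys under
insertions and deletions, and a query asks whether an interval contains a key.
The static problem has constant query time in linear space~\cite{ABR}, so the
lower bounds for predecessor search do not apply directly. Mortensen, Pagh and
P\u{a}tra\c{s}cu~\cite{MPP} gave upper bounds for the dynamic problem, and
bit-probe lower bounds for a related one. We know of no published cell-probe
bound that covers our needs, so we prove the following, with no claim of
optimality.

\begin{thm}\label{thm:range}
Let $\ell=\Theta(w)$. If a Las Vegas structure for dynamic range emptiness has
expected cost at most $t_0$ per operation on all sufficiently long sequences,
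then $t_0=\Omega(\sqrt{\log w/\log\log w})$.
\end{thm}

We only use \emph{prefix queries}, which ask whether some key starts with a
given string. We first define a distribution of keys, each with $t$ designated
prefixes. We then show that the queries for these prefixes share almost no
cells, except for cells that many queries probe. Last, we deduce that an
insertion must write about $t$ cells on average. The first two steps adapt
round elimination for predecessor search~\cite{Ajtai,MNSW,SV}. The last step
draws on the lower bounds for buffered dictionaries~\cite{VZ,IP}.

Suppose that $t_0$ is a positive integer with
$t_0\leq\varepsilon\sqrt{\log w/\log\log w}$, for a small constant
$\varepsilon>0$ and a large~$w$. We set
\begin{gather*}
 t=240\,t_0,\qquad R=t^2,\qquad \sigma=\lceil2\log w\rceil,\qquad
 \beta=2^\sigma,\\
 N=2\beta^{3R},\qquad a=\log(\beta^2N),\qquad b=\lceil\log w\rceil^4 .
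\end{gather*}
Note that $\beta\geq w^2$, that $t=O(\sqrt{\log w})$, and that $a$ is an
integer in $O(\log^2w)$.

\subsection{The distribution of keys}

Let $n_0=a$ and $n_h=\sigma+b\,n_{h-1}$.

\begin{defi}[Random tree, sample]
A \emph{random tree of height~$0$} carries no information, and a \emph{sample}
from it is a uniform string of $n_0$ bits. A \emph{random tree of height
$h>0$} assigns to each \emph{name} $c\in\{0,1\}^\sigma$, independently, a
triple $\Theta_c=(s_c,\kappa_c,T^c)$. Here $s_c$ is uniform in
$\{1,\ldots,b\}$, the string $\kappa_c$ is uniform of length
$(s_c-1)n_{h-1}$, and $T^c$ is an independent random tree of height $h-1$. A
\emph{sample} from this tree is the $n_h$-bit string
\[
   X=c\;\kappa_c\;X_1\;G,
\]
where $c$ is a uniform name, $X_1$ is a sample from~$T^c$, and $G$ is a
uniform string of length $(b-s_c)n_{h-1}$.
\end{defi}

By induction, if we average over the tree, then $X$ is uniform and independent
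of~$s_c$. Intuitively, a key alone does not reveal which of its $b$ blocks was
drawn from the subtree.

Unfolding the definition gives nested factors $X=X_0,X_1,\ldots,X_h$. We write
$T_j$ for the subtree from which $X_j$ is sampled. We write $U_j$ for the list
of the triples $(c,s_c,\kappa_c)$ used in the first $j$ steps; it determines
the prefix of~$X$ that precedes~$X_j$. Given $U_j$, the subtree $T_j$ is a
random tree of height $h-j$. Given the whole tree, $U_j$ is uniform over
$\beta^j$ values.

Our keys are samples from a random tree~$T$ of height~$R$. We have
$n_R\leq a(b+1)^R\leq\ell$ when $\varepsilon$ is small enough, and we pad the
keys with zeros. For $0\leq r<t$, the \emph{$r$-th query} of a sample is its
prefix up to the end of~$X_{rt}$. All these prefixes contain the $a$ uniform
bits of~$X_R$.

\subsection{Queries rarely share unpopular cells}

Consider the following game, for a random tree of height $h\geq j$. Bob holds
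a random variable~$B$ that determines the tree. Alice holds a sample~$X$,
which is independent of~$B$ given the tree. They have private coins and talk
for $j$ rounds. In each round, Bob sends $2w+1$ bits and then Alice sends
$a$ bits. The next lemma says that they reveal almost nothing about~$X_j$.

\begin{lem}\label{lem:rounds}
Let $\Pi$ be the transcript, and let $X_j^*$ be a new sample from~$T_j$. The
total variation distance between $(B,U_j,\Pi,X_j)$ and $(B,U_j,\Pi,X_j^*)$ is
at most $2j\delta$, where $\delta=\sqrt{(2w+1)/\beta}+\sqrt{a/b}$.
\end{lem}

\begin{proof}
We proceed by induction on~$j$, the case $j=0$ being immediate. As usual, we
view each message as drawn from a distribution that depends on the input of
the speaker and on the previous messages. Let $\mu$ and $A$ be the first
messages of Bob and of Alice. The variables can be generated in this order:
\begin{enumerate}
\item draw $c$ and $\mu$, which are independent;
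\item draw $\Theta_c$ given $(c,\mu)$, which fixes $U_1$ and $T_1$;
\item draw a sample $X_1$ from $T_1$;
\item draw $A$ given $(U_1,\mu,X_1)$;
\item draw $B$ given $(c,\mu,\Theta_c)$ and, independently, $G$ given
  $(U_1,\mu,X_1,A)$;
\item run the remaining rounds.
\end{enumerate}
We modify two steps. If this leads to conditioning on an impossible event, we
make an arbitrary choice, with $B$ consistent with~$\Theta_c$.

First, in step~2, we draw $\Theta_c$ from its prior distribution. The $\beta$
triples are independent, so the mutual information $I(\Theta_c;\mu)$ is at
most $(2w+1)/\beta$ on average over the names. By Pinsker's inequality, the
joint distribution moves by at most $\sqrt{(2w+1)/\beta}$.

After this change, the $b$ blocks $Y_1,\ldots,Y_b$ of $\kappa_cX_1G$ are
independent and uniform given $(c,\mu)$, and $s_c$ is uniform and independent
of $(X,\mu,A)$. By the chain rule,
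\[
 I(A;X_1\mid U_1,\mu)
 =\frac1b\sum_{i=1}^b I(A;Y_i\mid Y_1,\ldots,Y_{i-1},c,\mu)\leq\frac ab .
\]
Second, in step~4, we draw $A$ given only $(U_1,\mu)$. By Pinsker's inequality
again, the distribution moves by at most $\sqrt{a/b}$.

In the modified experiment, condition on $(U_1,\mu,A)$. Then $T_1$ is a random
tree of height $h-1$ determined by~$B$, and $X_1$ is a sample from it that is
independent of~$B$ given~$T_1$. Alice can draw $G$ with her private coins. So
the remaining rounds form a game of the same kind, and the two tuples of the
statement are at distance at most $2(j-1)\delta$. Undoing the modifications
moves each tuple by at most~$\delta$.
\end{proof}

We apply this to a deterministic query algorithm. Let $M_0$ be a fixed memory.
Let $M$ be a random memory, possibly correlated with~$T$, that differs from
$M_0$ in at most $\beta N$ cells, which we call \emph{modified}. For a new
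sample~$X$, let $P_r$ be the set of cells accessed in the first $t$ probes of
its $r$-th query on~$M$. Each query is run on its own copy of~$M$, and we may
assume that it makes at least one probe. The \emph{popularity} of a cell
$\alpha$ is
\[
  \pop(\alpha)=\Pr_{X,r}\,[\alpha\in P_r\mid T,M],
\]
where $r$ is uniform. Popularities sum to at most~$t$.

\begin{clm}\label{clm:disjoint}
For each~$r$, the probability that $P_r$ shares a cell of popularity at most
$\beta^{-R-1}$ with some $P_{r'}$, $r'>r$, is $o(1)$, uniformly in~$r$.
\end{clm}

\begin{proof}
Let $g$ be an independent, uniformly random function from addresses to
$\{0,1\}^a$. Condition on $g$ and $U_{rt}$. We play the game for $t$ rounds
on~$T_{rt}$, where Bob holds $(T,M)$ and Alice holds~$X_{rt}$.

Alice knows the $r$-th query and simulates it. To probe $\alpha$, she sends
$g(\alpha)$. Bob replies with the address and contents of a modified cell with
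this hash, if there is one. Alice uses the reply if the address is~$\alpha$,
and uses $M_0$ otherwise. She keeps track of her own writes, and repeats her
last message if the query stops early. Bob's first message is a dummy. The
simulation is faithful unless a cell of~$P_r$ collides under~$g$ with a
different modified cell. Over the choice of~$g$, this has probability at most
$t\beta N2^{-a}=t/\beta$.

Let $j=(r+1)t$. The queries of index $r'>r$ are determined by $(T,U_j,X_j)$.
Let $\mathcal E$ be the event that some $P_{r'}$ with $r'>r$ contains a cell
of popularity at most $\beta^{-R-1}$ whose hash was sent by Alice. It suffices
to show that $\Pr[\mathcal E]=o(1)$. By Lemma~\ref{lem:rounds}, we change this
probability by at most $2t\delta=o(1)$ if we keep the transcript and replace
the $P_{r'}$ by the sets $P_{r'}^*$ obtained from a new sample~$X_j^*$.

The sets $P_r$ and $P^*_{r'}$ are independent of~$g$. So, except with
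probability $t/\beta+t^32^{-a}$, the new event implies that some
$\alpha\in P_r$ with $\pop(\alpha)\leq\beta^{-R-1}$ lies in
some~$P^*_{r'}$. Fix $T$, $M$, $X$ and such an~$\alpha$. The value of $U_j$
has probability at least $\beta^{-R}$ given $(T,M)$, so
\[
 \sum_{r'>r}\Pr[\alpha\in P^*_{r'}]
 =\sum_{r'>r}\Pr[\alpha\in P_{r'}\mid T,M,U_j]
 \leq\beta^R\,t\,\pop(\alpha)\leq t/\beta .
\]
Summing over $\alpha\in P_r$ gives $t^2/\beta=o(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:range}}

A \emph{run} draws a new tree~$T$ and performs $N$ \emph{steps}. Each step
inserts a new sample, and then asks the $r$-th query of another new sample for
a uniform~$r$. At the end, the run deletes all keys. In a long sequence of
independent runs, some run has expected cost at most $3Nt_0$. We fix the coins
of the structure and the earlier runs so that this remains true. We now have a
deterministic structure, which starts from a fixed memory~$M_0$ representing
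the empty set.

\paragraph*{Choosing a time and a scale.}
Pick $\tau$ uniformly in $\{N/2+1,\ldots,N\}$, and pick $m=\beta^{R+2j}$ with
$j$ uniform in $\{1,\ldots,R\}$, so that $m\leq N/2$. Let $M$ be the memory
just before the query of step~$\tau$, and define popularities from $(T,M)$.
Call a cell \emph{heavy} if its popularity exceeds $\beta/m$, \emph{light} if
it is at most $1/(\beta m)$, and \emph{medium} otherwise. Let $M^-$ be the
memory at the start of step $\tau-m+1$, and let $C$ be the set of cells
written between $M^-$ and~$M$.

On average, the cost of the query of step~$\tau$ and the ratio $|C|/m$ are
both at most $6t_0$. The medium ranges for distinct~$j$ are disjoint, so the
total popularity of the medium cells is at most $t/R=1/t$ on average. By
Markov's inequality, we can fix $\tau$ and $m$ so that each of these three
expectations is at most four times its bound. We then have
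\begin{equation}\label{eq:three}
 \Ex[\text{cost of the query}]\leq\frac t{10},\qquad
 \Ex|C|\leq\frac{tm}{10},\qquad
 \Ex\sum_{\alpha\text{ medium}}\pop(\alpha)\leq\frac4t\leq\frac1{60}.
\end{equation}

\paragraph*{Patches.}
A \emph{patch} $Z$ is a set of at most $tm/\beta$ addresses with specified
contents. Let $M^-[Z]$ be the memory $M^-$ overwritten by~$Z$. For a tuple
$\mathbf X$ of $m$ samples, consider their $tm$ queries on $M^-[Z]$. Let
$\Phi(Z,\mathbf X)$ be the largest size of a family of these queries such
that:
\begin{itemize}
\item each one answers ``empty'' within $t$ probes;
\item no two of them probe a common cell outside~$Z$.
\end{itemize}
Let $Z_0$ be the patch formed of the heavy cells, with their contents in~$M$.
Let $\mathbf X$ be the $m$ samples inserted between $M^-$ and~$M$, and let
$\mathbf X'$ be $m$ new samples. We compare $\Phi$ on these two tuples.

\begin{clm}\label{clm:small}
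We have $\Ex\,\Phi(Z_0,\mathbf X)\leq0.1\,tm$.
\end{clm}

\begin{proof}
All queries of $\mathbf X$ answer ``nonempty'' on~$M$. One that answers
``empty'' on $M^-[Z_0]$ must probe a cell on which the two memories differ.
Such a cell is in~$C$ and outside~$Z_0$. Hence $\Phi(Z_0,\mathbf X)\leq|C|$,
and we apply~\eqref{eq:three}.
\end{proof}

\begin{clm}\label{clm:large}
We have $\Ex\,\Phi(Z_0,\mathbf X')\geq0.8\,tm$.
\end{clm}

\begin{proof}
Run on~$M$ the $r$-th query of a given sample of~$\mathbf X'$, for a
uniform~$r$. We discard it in each of the following cases, where only the
first $t$ probes of any query are considered.
\begin{itemize}
\item It does not answer ``empty'' within $t$ probes. It matches a given key
  with probability at most $2^{-a}$, so this has probability at most
  $1/10+N2^{-a}=1/10+o(1)$.
\item It probes a medium cell. This has probability at most $1/60$.
\item It probes a light cell of~$C$. This has probability at most
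  $\Ex|C|/(\beta m)=o(1)$.
\item It shares a light cell with a query of another sample of~$\mathbf X'$.
  The queries of one sample hit a given light cell with probability at most
  $t/(\beta m)$, so this has probability at most $t^2/\beta=o(1)$.
\item It shares a light cell with a query of larger index of the same sample.
  Light cells have popularity at most $\beta^{-R-1}$. Moreover, $M$ has more
  than $\beta N$ modified cells with probability at most $3t_0/\beta$.
  Applying Claim~\ref{clm:disjoint}, with $M$ replaced by $M_0$ in that event,
  shows that this case has probability $o(1)$.
\end{itemize}
In expectation, at least $0.8\,tm$ queries remain. They only probe heavy cells
and cells outside~$C$, so they run identically on $M$ and on $M^-[Z_0]$. Two
of them can only share heavy cells. They thus form a family as in the
definition of~$\Phi$.
\end{proof}

It remains to see that a patch is too small to account for this difference.
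Condition on $(T,M^-)$. Then $\mathbf X$ consists of $m$ independent samples.
For a fixed patch~$Z$, let $\bar\Phi(Z)$ be the conditional expectation of
$\Phi(Z,\mathbf X)$. Changing one sample changes $\Phi(Z,\mathbf X)$ by at
most~$t$, so the bounded differences inequality~\cite{McD} gives
\[
  \Pr\bigl[\Phi(Z,\mathbf X)\leq\bar\Phi(Z)-0.1\,tm\bigr]\leq e^{-m/50}.
\]
There are at most $(2^{2w}+1)^{tm/\beta}=e^{o(m)}$ patches. Hence, with
probability $1-o(1)$, we have $\Phi(Z,\mathbf X)>\bar\Phi(Z)-0.1\,tm$ for all
patches at once, and in particular for~$Z_0$. As $\mathbf X'$ is independent
of $Z_0$ given $(T,M^-)$, we have
$\Ex\,\bar\Phi(Z_0)=\Ex\,\Phi(Z_0,\mathbf X')$. Since $0\leq\Phi\leq tm$,
Claim~\ref{clm:large} yields
\[
  \Ex\,\Phi(Z_0,\mathbf X)\geq(0.7-o(1))\,tm .
\]
This contradicts Claim~\ref{clm:small}, and proves Theorem~\ref{thm:range}.

\section{Proof of the Classification (Theorem~\ref{thm:main})}\label{sec:proof}

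We now pass from semigroups to languages. Let $L$ be a regular language with
syntactic morphism~$\eta$ and stable semigroup $S=\eta(\Sigma^s)$. Which case
applies can be decided by checking the equations on~$S$.

\paragraph*{Case 1: $L\in\QLFL$.}
Cut the word into factors of length~$s$ and a remainder of length less
than~$s$. The images of the factors form a word over~$S$, in which a
substitution changes at most one letter. Its product and the remainder
determine membership in~$L$. By Theorem~\ref{thm:reduction}, we have a
constant-time reduction to priority queues. By Lemma~\ref{lem:pq}, a sequence
of $m$ operations then costs $O(m+n)$ probes, so the amortized complexity
is~$O(1)$.

\paragraph*{Case 2: $L\in\QSG\setminus\QLFL$.}
The upper bound is in Theorem~\ref{thm:known}. As $S$ satisfies
Equation~\eqref{eq:swap}, some local monoid $eSe$ violates
Equation~\eqref{eq:erase}. So there are $f,y,z\in eSe$, with $f$ idempotent,
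such that $fyfzf\neq fyzf$. By definition of~$\eta$, there is a context
$(p,q)$ of words that distinguishes these two elements with respect to~$L$.
Choose words $\hat e,\hat f,\hat y,\hat z$ of length~$s$ with images
$e,f,y,z$.

We encode a set of $\ell$-bit keys by the word
\[
  p\;\hat f\;(\hat e\,h_0\,\hat e)(\hat e\,h_1\,\hat e)\cdots
  (\hat e\,h_{2^\ell-1}\,\hat e)\;\hat f\;q,
\]
where $h_i=\hat f$ if $i$ is in the set and $h_i=\hat e$ otherwise. An
insertion or deletion takes $s$ substitutions. To query an interval $[i,j]$,
we write $\hat y$ in the slot before~$h_i$ and $\hat z$ in the slot
after~$h_j$. The factor between $p$ and $q$ then has image $fyfzf$ if the
interval contains a key, and $fyzf$ otherwise. One membership query tells
which case holds, and we restore the two slots.

Each operation thus takes $O(1)$ operations on the word. Take $\ell$ maximal
such that the word has length at most~$n$. Then $\ell=\log n-O(1)$, and
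Theorem~\ref{thm:range} gives the lower bound.

\paragraph*{Case 3: $L\notin\QSG$.}
This is Theorem~\ref{thm:known} together with the lower bound on prefix sums.
The proof of Theorem~\ref{thm:main} is complete.

\begin{proof}[Proof of Corollary~\ref{cor:ram}]
Case~1 gives the reduction for $L\in\QLFL$. Conversely, by Lemma~\ref{lem:pq},
a reduction implies constant amortized cell-probe complexity, hence
$L\in\QLFL$ by Theorem~\ref{thm:main}. A constant-time RAM structure is a
special case of such a reduction, which gives the first item.

For the second item, Thorup~\cite{Thorup} shows that sorting in time $f(n)$
per key gives a priority queue with time $O(f(n))$ per operation. With the
algorithm of Han and Thorup~\cite{HT}, he obtains expected time
$O(\sqrt{\log\log n})$. We use these queues in the reduction.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that $\FL$ marks the boundary of constant amortized cell-probe
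complexity for regular languages, and that it also describes what priority
queues can maintain on the RAM. The same proofs apply to the dynamic word
problem of a finite semigroup, which has constant amortized cell-probe
complexity exactly when the semigroup is in~$\LFL$.

Two questions remain. First, the bounds in the middle case of
Theorem~\ref{thm:main} are roughly quadratically apart. By Case~2 above, an
$\Omega(\log w)$ bound for dynamic range emptiness would close this gap for
all these languages at once.

Second, the class of constant-time languages on the RAM is now known to lie
between $\QLZG$ and $\QLFL$. It equals the former under the prefix-$U_1$
conjecture, and the latter if integers can be sorted in deterministic linear
time. We do not know whether it could lie strictly between them, nor whether
every language of $\QLFL$ already reduces to prefix-$U_1$.

\end{document}
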